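# A note on the components of strata in $\mathrm{Out}(F_r)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** The ageometric fully irreducible elements of $\mathrm{Out}(F_r)$ are divided into strata by their ideal Whitehead graph. We classify the components of these strata in the orientable case, which gives an analogue for free groups of the Kontsevich–Zorich theorem: the orientation of the graph is the only invariant. Moreover, we show that the principal stratum, and more generally every dominant stratum, is connected.

## 1. Introduction

Let $r\ge3$. An element $\varphi\in\mathrm{Out}(F_r)$ is *fully irreducible* if no positive power of it preserves the conjugacy class of a nontrivial proper free factor. It is *ageometric* if, in addition, some positive power has a train track representative without periodic Nielsen paths. Such an element has an *ideal Whitehead graph* $\mathrm{IW}(\varphi)$, which plays the role of the singularity data of a pseudo-Anosov map; see Section 2.3 for the definitions. The *stratum* $\mathcal S_r(G)$ is the set of ageometric fully irreducible elements with $\mathrm{IW}(\varphi)\cong G$.

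Strata of Abelian differentials need not be connected, and their components were classified by Kontsevich and Zorich [KZ03]. We study the corresponding problem for $\mathrm{Out}(F_r)$. For surfaces, components are detected by Rauzy diagrams: two loops in the same Rauzy class can be joined and concatenated without changing the singularities. The strata $\mathcal S_r(G)$ carry no standard topology, so we take this property as the definition.

**Definition 1.** Let $\varphi,\psi\in\mathcal S_r(G)$. Consider train track representatives $g\colon\Gamma\to\Gamma$ and $g'\colon\Gamma'\to\Gamma'$ of positive powers of $\varphi$ and $\psi$, without periodic Nielsen paths, and homotopy equivalences $\alpha\colon\Gamma\to\Gamma'$ and $\beta\colon\Gamma'\to\Gamma$. We say that $\varphi$ and $\psi$ are *linked* if these maps can be chosen so that, for all large $N$,
$$f_N=g^N\beta\, g'^{\,2N}\alpha\, g^N\qquad\text{and}\qquad f'_N=g'^{\,N}\alpha\, g^{2N}\beta\, g'^{\,N}$$
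are train track maps without periodic Nielsen paths representing elements of $\mathcal S_r(G)$. The *components* of $\mathcal S_r(G)$ are the classes of the equivalence relation generated by linking.

The counterparts of Abelian differentials are the *orientable* elements, those whose attracting lamination is orientable. For them the edges of $\mathrm{IW}(\varphi)$ are oriented, up to reversing all of them at once. We prove

**Theorem 2.** *Let $\varphi,\psi\in\mathcal S_r(G)$, with $\varphi$ orientable. Then $\varphi$ and $\psi$ lie in the same component if and only if $\psi$ is orientable and the two oriented ideal Whitehead graphs are isomorphic up to reversal. In this case $\varphi$ and $\psi$ are linked.*

Thus there is no spin invariant and there are no hyperelliptic components. On the other hand, unlike for surfaces, the number of components is unbounded.

**Corollary 3.** *If $G$ has $s$ connected components, then at most $2^{s-1}$ components of $\mathcal S_r(G)$ contain orientable elements. For every $s$ there is a graph $G$ attaining this bound for all large $r$.*

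Following [AKP19], we call $G$ *dominant* if it is a disjoint union of complete graphs on $k_1,\dots,k_s\ge3$ vertices with $\sum(k_j-2)=2r-3$. The union of $2r-3$ triangles defines the *principal* stratum. These strata contain no orientable element.

**Theorem 4.** *If $G$ is dominant, then any two elements of $\mathcal S_r(G)$ are linked.*

The proofs use a Rauzy-type diagram. Its vertices are graphs whose directions are labeled by the vertices of a fixed graph, and its arrows are slides of one edge along another. For an ageometric element some label is carried by two directions. In the oriented case this spare direction turns strong connectivity of the diagram into a statement on directed graphs, which we prove by induction. We then show that concatenating loops creates no Nielsen paths.

*Remark.* We do not treat the non-orientable components of non-dominant strata, nor the fully irreducible elements which are not ageometric. Both are discussed in Section 5.

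## 2. Historical remarks

### 2.1. Surfaces

Masur and Smillie [MS93] determined which strata of differentials are non-empty. Veech [V90] identified the components of the Abelian strata with extended Rauzy classes. Kontsevich and Zorich [KZ03] showed that there are at most three components, distinguished by hyperellipticity and spin parity. The case of quadratic differentials was settled later by Lanneau [L08].

### 2.2. Free groups

Ideal Whitehead graphs were introduced by Handel and Mosher [HM11]. Pfaff [P15a, P24] constructed finite automata whose loops encode the elements of certain strata; these are the closest relatives of our diagrams. The automaton of the principal stratum in rank three was studied in [GP23]. Coulbois and Lustig [CL15b] realized all ageometric index lists. Dominant strata were introduced by Algom-Kfir, Kapovich and Pfaff [AKP19], and orientable elements were studied by Dowdall, Gupta and Taylor [DGT23]. To our knowledge, components have so far been examined only through such computations in low rank.

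Our way of excluding Nielsen paths follows the idea of the legalizing maps of [CL15a, CL15b] and of the Nielsen path prevention sequences of [P15b]. Lemma 8 is the construction of Eswaran and Tarjan [ET76].

### 2.3. Results on train track maps

A map between graphs sends vertices to vertices and edges to edge paths, possibly empty. Maps are composed by substitution, without cancellation. Let $\Gamma$ be a finite connected graph without vertices of valence one. A *train track map* is a homotopy equivalence $g\colon\Gamma\to\Gamma$ such that all the paths $g^n(e)$ are non-empty and reduced.

A *direction* is an oriented edge, viewed at its origin, and $Dg$ is the induced map on directions. A *turn* is a pair of directions at a vertex. It is *taken* if some $g^n(e)$ crosses it. The *local Whitehead graph* at $v$ has the directions at $v$ as vertices and the taken turns as edges. A *periodic Nielsen path* is a nontrivial reduced path $\rho$, whose endpoints need not be vertices, such that some $g^k(\rho)$ with $k\geq1$ is homotopic to $\rho$ relative to its endpoints.

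We use the following facts.

- **(T1)** [BH92, C87] Let $g$ be a train track map with primitive transition matrix. There is a metric in which $g$ stretches all edges by some $\lambda>1$. There is a constant $C$ such that the images of two paths leaving a vertex in different directions, when these images are reduced, share an initial segment of length at most $C$. If $g$ has a periodic Nielsen path, then there are $k\geq 1$ and nontrivial paths $\tau,\rho_1,\rho_2$ such that $\rho_1,\rho_2$ leave a vertex in different directions and $g^k(\rho_j)=\tau\rho_j$.
- **(T2)** [BFH97, K14] A train track representative of a fully irreducible element has primitive transition matrix and connected local Whitehead graphs.
- **(T3)** [P15b] A train track map with these two properties and without periodic Nielsen paths represents an ageometric fully irreducible element.

Let $g$ represent a power of $\varphi$ and have no periodic Nielsen paths. A vertex is *principal* if it has at least three periodic directions. The graph $\mathrm{IW}(\varphi)$ has as vertices the periodic directions at principal vertices, and as edges the taken turns between them. It is an invariant of the conjugacy class, and its edges correspond to leaves of the attracting lamination [HM11].

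The lamination is orientable exactly when the edges of $\Gamma$ can be oriented so that each taken turn consists of an incoming and an outgoing direction; see [DGT23]. An orientation of the lamination then orients each edge of $\mathrm{IW}(\varphi)$ from its incoming to its outgoing direction.

## 3. Tracks and slides

### 3.1. Tracks

A *gate graph* $H$ is a finite simple graph without isolated vertices. We call its vertices *gates* and write $x\sim y$ for adjacency.

An *$H$-track* is a finite connected graph $\Gamma$ whose vertices are the components of $H$. Each direction at a vertex is assigned a gate of that component, and every gate is used. A path is *admissible* if each turn it crosses has adjacent gates. Admissible paths are reduced. A *ray* is an infinite admissible path, and every admissible path extends to a ray.

Let $a$ and $b$ be directions of different edges lying in the same gate, and let $x$ be a gate adjacent to the gate of $\bar b$. Moving the origin of $a$ to $x$ gives a new $H$-track $\Gamma'$ and a homotopy equivalence $\Gamma\to\Gamma'$, defined by $a\mapsto ba$. We call this a *slide* of $a$ along $b$.

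**Definition 5.** Let $G$ be a union of components of both $H$ and $H'$. A *$G$-map* from an $H$-track to an $H'$-track is a homotopy equivalence which sends admissible paths to admissible paths, and sends each ray leaving through a gate of $G$ to a ray leaving through the same gate.

Compositions of $G$-maps are $G$-maps, and so are slides. Subdividing an edge is a $G$-map, the new vertex having two gates. So is erasing such a vertex by collapsing one of its two edges.

Two rays with the same origin are *separated* if, after a common initial segment which may be empty, they leave through different gates of $G$. A $G$-map sends separated rays to separated rays.

### 3.2. Oriented tracks

A gate graph is *oriented* if its gates are divided into incoming gates $I$ and outgoing gates $O$, with every edge joining $I$ to $O$. A track is *oriented* if each edge $e$ runs from a tail $t(e)\in O$ to a head $h(e)\in I$.

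Let $D(\Gamma)$ be the directed graph on $I\sqcup O$ with an arc $i\to o$ whenever $i\sim o$, and an arc $t(e)\to h(e)$ for each edge $e$. We say that $\Gamma$ is *recurrent* if $D(\Gamma)$ is strongly connected. Tracks which differ only in the names of their edges are identified.

**Theorem 6.** *Let $H$ be an oriented gate graph and let $n>\min(|I|,|O|)$. Every recurrent $H$-track with $n$ edges can be transformed into every other one by slides.*

The condition on $n$ says exactly that some gate contains two directions. We need three lemmas.

**Lemma 7.** *If two recurrent tracks $\Gamma,\Gamma'$ differ only in one endpoint of one edge, then $\Gamma'$ is obtained from $\Gamma$ by slides.*

*Proof.* By symmetry, assume that the edge $a$ has tail $o$ in $\Gamma$ and $o'$ in $\Gamma'$. A shortest path from $o$ to $o'$ in $D(\Gamma')$ uses no arc leaving $o'$, so it avoids $a$. It gives an admissible path $b_1\cdots b_k$ with $t(b_1)=o$ and $h(b_k)\sim o'$. Slide $a$ along $b_1,\dots,b_k$ in turn. $\square$

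**Lemma 8.** *Given a list of $n$ tails covering $O$ and a list of $n$ heads covering $I$, there is a recurrent track with these tails and heads.*

*Proof.* Take a maximal matching $i_1\sim o_1,\dots,i_k\sim o_k$ in $H$. Join $o_j$ to $i_{j+1}$, with indices modulo $k$, and pair the remaining tails and heads arbitrarily. The matched gates lie on a cycle of $D(\Gamma)$. By maximality, every unmatched outgoing gate is adjacent to some $i_j$. Hence all outgoing gates can be reached from the cycle, and therefore so can all incoming gates. Symmetrically, every gate reaches the cycle. $\square$

The next lemma is the main step. Let $O$ be a non-empty finite set and let $(N_e)_{e\in J}$ be a finite family of non-empty subsets of $O$. For a map $t\colon J\to O$, let $D_t$ be the directed graph on $O$ in which each $e$ contributes the arcs $t(e)\to o$ for $o\in N_e$. We call $t$ *connected* if $D_t$ is strongly connected. A *move* changes one value of a connected map so as to give a connected map. Moves are reversible.

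**Lemma 9.** *If $|J|>|O|$, then any two connected maps are joined by moves.*

*Proof.* We use induction on $|O|$, the case $|O|=1$ being trivial. Write $D_t-e$ for the graph without the arcs contributed by $e$. We make two observations about a connected map $t$.

(a) In $D_t-e$ every vertex reaches $t(e)$, since a shortest path to $t(e)$ uses no arc leaving it.

(b) We may move $e$ to any vertex $o$ reachable from $t(e)$ in $D_t-e$, since each deleted arc is replaced by a path through $o$.

We call $e$ *free* if $D_t-e$ is strongly connected. A free element can be moved anywhere.

We first show that after at most one move there is a free element. Since $|J|>|O|$, there are $e\ne e_0$ with $t(e)=t(e_0)$. Let $Z$ be the set of vertices reachable from $t(e)$ in $D_t-e$. No arc of $D_t-e$ leaves $Z$, and $Z$ is strongly connected in $D_t-e$ by (a). If $Z=O$, then $e$ is free.

Otherwise, every vertex outside $Z$ is reached by a path which begins with an arc of $e$ and then stays outside $Z$. By (a), some arc of $D_t-e$ goes from $O\setminus Z$ to a vertex $z\in Z$. Choose $o\in Z$ at maximal distance from $z$ in $D_t-e$. There is $e'\ne e$ with $t(e')=o$: this follows from strong connectivity if $|Z|\ge2$, and we take $e'=e_0$ if $|Z|=1$.

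Move $e$ to $o$, as allowed by (b). Starting from $o$ and avoiding $e'$, we now reach all of $O\setminus Z$ and then $z$. From $z$ we reach all of $Z$, because shortest paths from $z$ use no arc leaving $o$. Together with (a), this shows that $e'$ is free.

Now let $t$ and $t'$ be connected, with $e$ free for $t$. If $N_e=\{t'(e)\}$, then $e$ contributes only a loop to $D_{t'}$, so it is free for $t'$ and we move it elsewhere. Thus we may assume that $o=t'(e)$ satisfies $N_e\ne\{o\}$. Move $e$ to $o$ in $t$ as well. In both maps, (b) lets us move every other element located at $o$ to a vertex of $N_e\setminus\{o\}$. Now $e$ is the only element at $o$ in both maps.

Put $O'=O\setminus\{o\}$ and $J'=J\setminus\{e\}$. For $c\in J'$ let $N'_c=N_c$ if $o\notin N_c$, and $N'_c=(N_c\cup N_e)\setminus\{o\}$ otherwise. These sets are non-empty, and $o\in N_c$ for some $c\in J'$ because $t$ is connected. Consequently a map $J'\to O'$ is connected if and only if its extension by $e\mapsto o$ is connected. We conclude by induction. $\square$

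*Proof of Theorem 6.* Fix the heads of the edges and put $N_e=\{o: h(e)\sim o\}$. A choice of tails gives a recurrent track exactly when it is connected. Hence, if $n>|O|$, Lemmas 9 and 7 join any two recurrent tracks with the same list of heads. Symmetrically, if $n>|I|$, they join any two recurrent tracks with the same list of tails.

If $n=|I|$ or $n=|O|$, all tracks have the same list of heads or of tails, and we are done. Otherwise we pass through a recurrent track with the heads of the first track and the tails of the second, which exists by Lemma 8. $\square$

Train track representatives usually have non-principal vertices, and these may have more than two gates. The following statement takes care of them.

**Corollary 10.** *Let $G$ be a union of components of the oriented gate graphs $H$ and $H'$, with the same orientation in both. Let $\Gamma$ be a recurrent $H$-track and $\Gamma'$ a recurrent $H'$-track. If they have the same rank, and each has a gate containing two directions, then there is a $G$-map $\Gamma\to\Gamma'$.*

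*Proof.* At each vertex of $\Gamma$ outside $G$, merge all incoming gates into one and all outgoing gates into one. This gives a recurrent track $\Gamma_1$, and the identity is a $G$-map $\Gamma\to\Gamma_1$.

Let $H''$ be obtained from $H'$ by replacing each component outside $G$ with a spanning tree. Lemma 8 gives a recurrent $H''$-track $\Gamma_3$ with as many edges as $\Gamma'$. It is also a recurrent $H'$-track, so Theorem 6 gives a $G$-map $\Gamma_3\to\Gamma'$.

Replace each vertex of $\Gamma_3$ outside $G$ by its tree, with the tree edges directed from $I$ to $O$ and the edges of $\Gamma_3$ attached at their gates. Give each new vertex one incoming and one outgoing gate. The result $\Gamma_2$ is recurrent, and collapsing the trees is a $G$-map $\Gamma_2\to\Gamma_3$.

The gate graphs of $\Gamma_1$ and $\Gamma_2$ consist of $G$ and some isolated edges. After subdividing, we may assume that they are equal. The two tracks then have the same number of edges, and Theorem 6 gives a $G$-map $\Gamma_1\to\Gamma_2$. $\square$

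### 3.3. Tracks over dominant graphs

Let $W$ be a set of odd size, divided into blocks of size at least three. A *pairing* $M$ is a partition of $W$ into pairs and one singleton $c$. It defines a graph $\Gamma_M$ whose vertices are the blocks and whose edges are the pairs. We call $M$ *connected* if $\Gamma_M$ is connected. If $\{d,e\}\in M$, the *exchange at $d$* replaces this pair by $\{d,c\}$ and makes $e$ the singleton.

**Lemma 11.** *Any two connected pairings are joined by exchanges through connected pairings.*

*Proof.* We use induction on the number of blocks. With one block all pairings are connected. A desired pair $\{x,y\}$ is then created by making $x$ the singleton and exchanging at $y$, which does not disturb the pairs created earlier.

Otherwise fix $x$ and $y$ in different blocks. It suffices to join every connected pairing to one containing $\{x,y\}$. Indeed, we can then delete $x$ and $y$, merge their blocks, and use induction.

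We first make $x$ the singleton. If $\{x,x'\}\in M$, the exchange at $x'$ does this. It preserves connectedness unless $\{x,x'\}$ is a bridge with $c$ on the side of $x'$. In that case the side of $x$ has all valences at least two, so it contains an edge $\{d,e\}$ lying on a cycle. The exchange at $d$ preserves connectedness, and afterwards $\{x,x'\}$ is no longer a bridge.

Now let $x$ be the singleton and let $\{y,y'\}\in M$. The exchange at $y$ preserves connectedness unless $\{y,y'\}$ is a bridge with $x$ on the side of $y$. In that case this side has all valences at least two, because $x$ and $y$ lie in different blocks. Take an edge $\{u,v\}$ on a cycle in it. The exchanges at $u$, $y'$ and $x$ create successively $\{u,x\}$, $\{y',v\}$ and $\{x,y\}$, and all three pairings are connected. $\square$

Let $G$ be dominant. A $G$-track of rank $r$ has one more direction than $G$ has gates, so exactly one gate contains two directions. We call the track *basic* if these belong to different edges.

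**Theorem 12.** *Every basic track can be transformed into every other one by slides.*

*Proof.* Recall that, in a connected graph with all valences at least two which is not a circle, any oriented edge is joined to any other by a reduced path.

Let $W$ be the set of gates, with the components of $G$ as blocks. For a pairing $M$ with singleton $c$ and a gate $d\ne c$, let $\Gamma_{M,d}$ be $\Gamma_M$ with an additional edge $a$ from $d$ to $c$. Reduced paths in $\Gamma_M$ are admissible, since the components of $G$ are complete. So, if $M$ is connected, we can slide the origin of $a$ from $d$ to any gate other than $c$. If $M'$ is obtained by the exchange at $d$, then $\Gamma_{M,d}=\Gamma_{M',d}$. By Lemma 11, all the tracks $\Gamma_{M,d}$ with $M$ connected can be transformed into one another.

Every basic track is some $\Gamma_{M,d}$. If $M$ is disconnected, the component of $\Gamma_M$ containing $d$ has all valences at least three. We can therefore slide $a$ to a gate $d'$ whose edge lies on a cycle of this component, and we can also slide it back. The exchange at $d'$ gives a connected pairing. $\square$

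## 4. From tracks to automorphisms

### 4.1. The track of an automorphism

Let $\varphi\in\mathcal S_r(G)$, and let $g\colon\Gamma\to\Gamma$ be a train track representative of a power of $\varphi$ without periodic Nielsen paths. After passing to a further power, $Dg$ sends each direction to a fixed one, and each $g(e)$ crosses every edge and every taken turn. We call such a representative *good*.

Put two directions at a vertex in the same gate if they have the same image under $Dg$. Join two gates if some taken turn joins them. By (T2), this defines a gate graph $H$ with one component for each vertex, and $\Gamma$ is an $H$-track. The components at the principal vertices form $\mathrm{IW}(\varphi)=G$. Since $Dg$ sends admissible turns to taken turns, $g$ is a $G$-map. Some gate contains two directions: otherwise $g$ would be an immersion, and an immersion of graphs which is a homotopy equivalence is injective.

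If $\varphi$ is orientable, then $g$ preserves the orientation of $\Gamma$, as it has fixed directions. Thus $H$ and $\Gamma$ are oriented. The track is recurrent, because in the directed path $g^2(e)$ every edge occurs after every other one.

**Lemma 13.** *Let $g$ be good. There is $N_0$ such that, for $N\geq N_0$, the map $g^N$ separates any two rays which leave the same gate in different directions.*

*Proof.* Take $\lambda$ and $C$ as in (T1), and fix $K>C/(\lambda-1)$. Let $P$ be the finite set of pairs of admissible paths of length $K$ which leave a vertex in different directions. Define $F\colon P\to P$ by applying $g$, deleting the common initial segment, and keeping the next segments of length $K$. This is possible since $\lambda K>C+K$. The deleted segment is non-empty exactly when the two paths leave through the same gate.

Suppose that a pair $(\rho_1,\rho_2)$ leaving through the same gate has period $p$ under $F$. Then $g^p(\rho_j)$ begins with $\tau\rho_j$, where $0<|\tau|\le C(\lambda^p-1)/(\lambda-1)$. Let $\sigma_j$ be the initial segment of $\rho_j$ of length $|\tau|/(\lambda^p-1)<K$. Then $g^p(\sigma_j)=\tau\sigma_j$, so $\bar\sigma_1\sigma_2$ is a periodic Nielsen path. This is a contradiction.

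Hence, after at most $|P|$ steps, the images of our two rays have a non-empty common segment and then leave a vertex through different gates. The common segment arrives through a third gate, so $g$ sends this vertex to a principal one. From then on the images are separated. $\square$

**Lemma 14.** *Let $f$ be a $G$-map of a track to itself with positive transition matrix. Assume that $f$ separates any two rays which leave a vertex in different directions that are identified by a power of $Df$. Then $f$ is a train track map without periodic Nielsen paths.*

*Proof.* The paths $f^n(e)$ are admissible, hence reduced. Suppose that $f^k(\rho_j)=\tau\rho_j$ as in (T1). Since $f$ expands, $\rho_j$ lies in an iterated image of a short terminal segment of itself. So it is admissible, and we extend it to a ray.

The $f^k$-images of these two rays are separated by hypothesis, and they part at the end of $\tau$. Thus $\rho_1$ and $\rho_2$ leave through different gates of $G$. Then so do their images, which contradicts the fact that $\tau$ is nontrivial. $\square$

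### 4.2. Linking

**Lemma 15.** *Let $g\colon\Gamma\to\Gamma$ and $g'\colon\Gamma'\to\Gamma'$ be good representatives for $\varphi,\psi\in\mathcal S_r(G)$. If there are $G$-maps $\alpha\colon\Gamma\to\Gamma'$ and $\beta\colon\Gamma'\to\Gamma$, then $\varphi$ and $\psi$ are linked.*

*Proof.* By symmetry it is enough to consider $f=f_N$ for large $N$. This is a $G$-map. The path $g^N(e)$ crosses all edges, and a homotopy equivalence cannot collapse all of them. Hence $f(e)$ contains some $g^N(e')$. It follows that the transition matrix of $f$ is positive and that $f$ takes every turn taken by $g$. In particular, its local Whitehead graphs are connected.

Directions in different gates at a vertex are never identified by powers of $Df$. If the vertex has two gates, they form an admissible turn. If it has more, $Dg$ sends them to different gates of $G$. Therefore Lemmas 13 and 14 apply, and $f$ is a train track map without periodic Nielsen paths. By (T3) it represents an ageometric fully irreducible element.

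An $f$-periodic direction lies in the image of $Dg$, so it is fixed by $g$. Conversely, $Df$ sends a $g$-fixed direction at a principal vertex to a $g$-fixed direction in the same gate, that is, to itself. So the ideal Whitehead graphs of $f$ and $g$ have the same vertices. They have the same edges, because the turns taken by $f$ are admissible and include those taken by $g$. $\square$

**Lemma 16.** *If $\varphi$ and $\psi$ are linked and $\varphi$ is orientable, then $\psi$ is orientable, with the same oriented ideal Whitehead graph up to reversal.*

*Proof.* In Definition 1, choose a large $N$ such that $g^N$ and $g'^{\,N}$ are good, and put $f=f_N$. As above, the $f$-periodic directions are $g$-periodic, and $f$ takes every turn taken by $g$. Both ideal Whitehead graphs are isomorphic to $G$. Counting vertices, and then edges, shows that they coincide.

We claim that $f$ takes no other turns. A turn taken by $f$ either lies inside some $g^N(e)$ or consists of two $g$-periodic directions. In the second case, at a principal vertex, it is an edge of the common ideal Whitehead graph. At a non-principal vertex it is the only turn between periodic directions, so it is the $Dg^N$-image of any turn taken by $g$ at that vertex. This proves the claim.

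Hence $f$ is orientable, with the same oriented graph as $g$. The maps $f_N$ and $f'_N$ represent conjugate elements, and the same argument shows that $f'_N$ and $g'$ take the same turns and have the same ideal Whitehead graph. The lemma follows. $\square$

### 4.3. Proof of the main results

*Proof of Theorem 2.* The condition is necessary by Lemma 16. If it holds, take good representatives and orient their tracks so that the two copies of $G$ have the same orientation. Corollary 10 gives $G$-maps in both directions, and Lemma 15 applies. $\square$

*Proof of Theorem 4.* By Theorem 12 and Lemma 15, it is enough to show that the track $\Gamma$ of a good representative $g$ admits $G$-maps to and from basic tracks.

We have $\sum_v(\operatorname{val}(v)-2)=2r-2$. Every vertex has at least two gates, and some gate contains two directions. Since $G$ is dominant, it follows that each non-principal vertex has exactly two gates, that one gate contains exactly two directions $a,b$, and that all other gates contain one. We erase the vertices of valence two, and from now on use the word edge for the resulting edges.

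The directions $a$ and $b$ belong to different edges. Otherwise they are the two ends of a loop $\ell$, and $g(\ell)=\tau\gamma\bar\tau$ with $\gamma$ cyclically reduced. After folding the two segments of $\ell$ which map to $\tau$, the map $g$ becomes an immersion, and hence injective. This is impossible, because the images of $\ell$ and of any other edge both cover $\Gamma$.

If $a$ and $b$ start at a principal vertex, then $\Gamma$ is basic. Otherwise they start at a vertex $x$ of valence three, which is the only non-principal vertex. Let $c$ be the edge arriving at $x$ through its other gate. If $c=b$, an admissible path arriving along $\bar a$ could never leave the loop $b$, whereas the paths $g^N(e)$ cross $a$ arbitrarily often. So $c\ne b$, and likewise $c\ne a$.

Replacing $a,b,c$ by two edges $ca$ and $cb$ gives a basic track with a $G$-map to $\Gamma$. In the other direction, slide $a$ along $b$ to a gate different from those of $\bar a$ and $\bar b$. Such a gate exists because the endpoint of $b$ has at least three. Erasing $x$ then gives a basic track. $\square$

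The upper bound in Corollary 3 follows from Theorem 2, since a connected bipartite graph has two orientations. For the second assertion we need examples.

**Lemma 17.** *Let $G$ be an oriented gate graph whose components have at least three vertices. Assume that both $I$ and $O$ contain a vertex of degree at least two. Then, for all large $r$, it is the oriented ideal Whitehead graph of an element of $\mathcal S_r(G)$.*

*Proof.* For large $r$ there is an oriented $G$-track $\Gamma$ of rank $r$ with disjoint sets of edges $A$ and $B$, each consisting of one edge $(o,i)$ for every pair in $O\times I$. We first construct a $G$-map which separates any two distinct positively directed rays with the same origin.

Choose a gate $i\in I$ with different neighbours $o_1,o_2$. For every $o\in O$ choose a neighbour $i_o$. Number the edges of $\Gamma$ by distinct integers $k(e)\ge1$. Using edges of $A$, put $x=(o_1,i)$, $y=(o_2,i)$ and
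$$c_e=x^{2k(e)}y,\qquad w_e=(t(e),i)\;c_e\;(o_1,i_{t(e)}).$$
Let $u_A$ fix the edges of $A$ and send every other edge $e$ to $w_ee$. This is a composition of slides. Define $u_B$ in the same way, using $B$.

Distinct rays have distinct images under a $G$-map. If two rays part at the same gate along two edges outside $A$, then $u_A$ separates them, since different words $c_e$ first disagree at the pair $x,y$. The analogous statement holds for $u_B$.

Consider now the $u_A$-images of two distinct rays, and suppose that they part at a gate $o$ along edges $e,e'$. We check that their images under $u_B$ are separated or part along two edges of $B$. This is clear if both or neither of $e,e'$ lie in $B$. So let $e\in B$ and $e'\notin B$.

- If $e\ne(o,i)$, the images part along $e$ and the edge $(o,i)$ of $B$.
- If $e=(o,i)$, note that in an image of $u_A$ the edge $e$ is followed by some $z\in A$. After the common edge $e$, the two images continue with $(t(z),i)\,c_z$ and $c_{e'}$, written in edges of $B$. These part through different gates. This happens immediately if $t(z)\ne o_1$, and otherwise because the exponents of $x$ have different parities.

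Thus $u=u_Au_Bu_A$ has the required property. Symmetrically, there is a $G$-map $u'$ which separates negatively directed rays.

Removing any one edge from $\Gamma$ leaves a recurrent track. Fix an edge $e_0$. Let $f$ be obtained by applying first $u'u$, then a map $z\mapsto v_zz$ for each $z\neq e_0$, and finally a map $e_0\mapsto ve_0$. Here each of the last maps slides an edge around a closed admissible path avoiding that edge. We choose $v_z$ to cross $e_0$, and $v$ to cross all the admissible turns of $\Gamma-e_0$.

Each $f(e)$ contains $ve_0$, so the transition matrix is positive. The local Whitehead graphs are connected: they contain all admissible turns of $\Gamma-e_0$, and in $f^2(e)$ the edge $e_0$ is preceded and followed by other edges. By Lemma 14 and (T3), $f$ represents an ageometric fully irreducible element, which is orientable.

Finally, $Df$ preserves each gate. It is constant on each gate, because $f$ separates rays leaving that gate in different directions. So each gate contains exactly one periodic direction. The taken turns are admissible and realize all the edges of $G$. Hence the oriented ideal Whitehead graph is $G$. $\square$

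*Proof of Corollary 3.* It remains to attain the bound. Let $G$ be the disjoint union of paths with $5,7,\dots,2s+3$ vertices. Its $2^s$ orientations are pairwise non-isomorphic, and they form $2^{s-1}$ classes up to reversal. Each of them occurs for large $r$ by Lemma 17, and different classes lie in different components by Theorem 2. $\square$

## 5. Open questions

### 5.1. Non-orientable strata

Is there at most one non-orientable component in each stratum? An answer would be the analogue of Lanneau's classification. The proof of Lemma 7 fails in this setting, because an admissible path returning to a gate may have to cross the sliding edge backwards. Lemma 15 does not use orientability, so a positive answer only requires constructing $G$-maps.

### 5.2. Strata of maximal index

Our results concern ageometric elements. For geometric elements the invariants of [KZ03] reappear. It would be interesting to describe the components for parageometric elements, where the slides must preserve a Nielsen path.

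## References

[AKP19] Y. Algom-Kfir, I. Kapovich, C. Pfaff, *Stable strata of geodesics in outer space*, Int. Math. Res. Not. (2019).

[BFH97] M. Bestvina, M. Feighn, M. Handel, *Laminations, trees, and irreducible automorphisms of free groups*, Geom. Funct. Anal. 7 (1997).

[BH92] M. Bestvina, M. Handel, *Train tracks and automorphisms of free groups*, Ann. of Math. 135 (1992).

[C87] D. Cooper, *Automorphisms of free groups have finitely generated fixed point sets*, J. Algebra 111 (1987).

[CL15a] T. Coulbois, M. Lustig, *Long turns, INP's and indices for free group automorphisms*, Illinois J. Math. 59 (2015).

[CL15b] T. Coulbois, M. Lustig, *Index realization for automorphisms of free groups*, Illinois J. Math. 59 (2015).

[DGT23] S. Dowdall, R. Gupta, S. J. Taylor, *Orientable maps and polynomial invariants of free-by-cyclic groups*, Adv. Math. 415 (2023).

[ET76] K. P. Eswaran, R. E. Tarjan, *Augmentation problems*, SIAM J. Comput. 5 (1976).

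[GP23] D. Gagnier, C. Pfaff, *Taking the high-edge route of rank-3 outer space*, Internat. J. Algebra Comput. 33 (2023).

[HM11] M. Handel, L. Mosher, *Axes in outer space*, Mem. Amer. Math. Soc. 213 (2011).

[K14] I. Kapovich, *Algorithmic detectability of iwip automorphisms*, Bull. Lond. Math. Soc. 46 (2014).

[KZ03] M. Kontsevich, A. Zorich, *Connected components of the moduli spaces of Abelian differentials with prescribed singularities*, Invent. Math. 153 (2003).

[L08] E. Lanneau, *Connected components of the strata of the moduli spaces of quadratic differentials*, Ann. Sci. Éc. Norm. Supér. 41 (2008).

[MS93] H. Masur, J. Smillie, *Quadratic differentials with prescribed singularities and pseudo-Anosov diffeomorphisms*, Comment. Math. Helv. 68 (1993).

[P15a] C. Pfaff, *Ideal Whitehead graphs in $\mathrm{Out}(F_r)$ I: some unachieved graphs*, New York J. Math. 21 (2015).

[P15b] C. Pfaff, *Ideal Whitehead graphs in $\mathrm{Out}(F_r)$ II: the complete graph in each rank*, J. Homotopy Relat. Struct. 10 (2015).

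[P24] C. Pfaff, *$\mathrm{Out}(F_r)$ train track automata I: proper full fold decompositions*, arXiv:2409.05599.

[V90] W. A. Veech, *Moduli spaces of quadratic differentials*, J. Analyse Math. 55 (1990).
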